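\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\divv}{div}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title[Large solutions to nematic liquid crystal flows]{Global large solutions to the nematic liquid crystal flows with heat effect}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q35, 35B40, 35B65, 76A15, 76D03}

\begin{abstract}
We study incompressible nematic liquid crystal flows with dissipative heating and temperature-dependent viscosity in a bounded domain of $\mathbb{R}^N$, $N=2,3$. The viscosity lies between two positive constants and satisfies a mild condition at infinite temperature, which every monotone law fulfils. In the plane, we prove that a strong solution of any size is global unless the director concentrates the energy of a harmonic bubble. In particular it is global if the initial director lies in a hemisphere. In both dimensions we obtain a Serrin criterion with no condition on the temperature, and global solutions for large initial temperature. The main tool is a Morrey estimate for the Stokes equation with viscosity $\mu(\theta)$ whose constant is independent of $\theta$. This extends the small data theorem of Bian--Xiao [J. Differential Equations, 2017].
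\end{abstract}

\maketitle

\section{Introduction}
A nematic liquid crystal is a fluid whose elongated molecules share a local direction. Friction in the flow and relaxation of this direction both produce heat, and the heat in turn changes the viscosity. We consider the following model of this feedback:
\begin{equation}\label{sys}
\begin{cases}
\partial_t u+u\cdot\nabla u-\divv\big(\mu(\theta)\D u\big)+\nabla P=-\Delta d\cdot\nabla d,\\
\partial_t d+u\cdot\nabla d=\Delta d+|\nabla d|^2d,\\
\partial_t\theta+u\cdot\nabla\theta-\Delta\theta=\frac12\mu(\theta)|\D u|^2+\big|\Delta d+|\nabla d|^2d\big|^2,\\
\divv u=0,\quad |d|=1.
\end{cases}
\end{equation}
The unknowns are the velocity $u$, the director $d\in\mathbb S^2$, the pressure $P$ and the temperature $\theta$, and $\D u=\frac12(\nabla u+\nabla^Tu)$. The factor $\frac12$ in the third equation is the one used in \cite{BX}. Our proofs allow any positive constant there.

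The fluid fills a smooth bounded connected domain $\Omega\subset\mathbb R^N$, $N=2,3$, with outer normal $\nn$, and
\begin{equation}\label{ibc}
(u,d,\theta)|_{t=0}=(u_0,d_0,\theta_0),\qquad (u,\mathcal Bd,\partial_\nn\theta)|_{\partial\Omega}=(0,0,0).
\end{equation}
Here $\mathcal Bd=d-\ee$ (Dirichlet case) or $\mathcal Bd=\partial_\nn d$ (Neumann case). The unit vector $\ee$ is constant, and is arbitrary in the Neumann case.

The isothermal problem in the plane is well understood. Lin--Lin--Wang \cite{LLW} showed, by the method of Struwe \cite{St}, that its singularities come from concentration of energy. Lei--Li--Zhang \cite{LLZ} excluded them under an angle condition on $d_0$.

With heat effect, Feireisl--Rocca--Schimperna \cite{FRS} constructed weak solutions of a penalized model, and Li--Xin \cite{LX} constructed weak solutions of the constrained model on the two-dimensional torus. Bian--Xiao \cite{BX} proved that \eqref{sys}--\eqref{ibc} has a global strong solution when $(u_0,d_0,\theta_0)$ is close to a constant equilibrium in subcritical norms, and later allowed a variable density \cite{BX2}. Hieber--Pr\"uss \cite{HP} and De Anna--Liu \cite{DL} obtained global solutions near equilibrium for more general models, with exponential stability in \cite{HP}.

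Large data are difficult even when $d\equiv\ee$, in which case \eqref{sys} is the incompressible Navier--Stokes--Fourier system. The energy controls the heat source only in $L^1$, so $\mu(\theta)$ has no evident modulus of continuity. In the periodic setting and under structural conditions on the stress, Bul\'\i\v cek--Kaplick\'y--M\'alek \cite{BKM} proved $L^2$ maximal regularity for the system without convection, and Bul\'\i\v cek--M\'alek--Shilkin \cite{BMS} obtained planar classical solutions for a class of generalized Newtonian fluids. In bounded planar domains, Dong--Li \cite{DoL} treated $\mu=\theta^\alpha$ with $\alpha$ small in terms of the data. We know of no earlier large data theorem for a fixed general viscosity law with the no-slip condition.

Throughout the paper we assume
\begin{equation}\label{mu}
\mu\in C^1([0,\infty)),\qquad 0<\underline\mu\le\mu\le\bar\mu<\infty .
\end{equation}
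Neither $\bar\mu/\underline\mu$ nor the size of $\mu'$ is restricted. For large data we also use the condition
\begin{equation}\label{H}
\liminf_{a\to\infty}\ \osc_{[a,Ka]}\mu=0\qquad\text{for every }K>1 .
\end{equation}
It holds if $\mu$ is monotone, if $\mu$ has a limit at infinity, or if $\theta\mu'(\theta)\to0$.

Fix $p\in(\frac{N+2}2,\infty)$, $p\ne3$. Write $\Omega_T=\Omega\times(0,T)$ and $W^{2,1}_p=W^{1,p}(0,T;L^p)\cap L^p(0,T;W^{2,p})$, and let $\|\cdot\|_s$ be the norm of $L^s(\Omega)$.

\begin{definition}
The data are \emph{admissible} if
\[
u_0,\theta_0\in W^{2-\frac2p,p},\quad d_0\in W^{2-\frac1p,2p},\quad \divv u_0=0,\quad |d_0|=1,\quad\theta_0\ge0,
\]
and they satisfy the boundary conditions (the one for $\theta_0$ only if $p>3$). We put
\[
I_0=\|u_0\|_{W^{2-2/p,p}}+\|\nabla d_0\|_{W^{1-1/p,2p}} .
\]
A \emph{strong solution} on $[0,T^*)$ satisfies \eqref{sys}--\eqref{ibc} with $u,\theta\in W^{2,1}_p$, $d\in W^{2,1}_{2p}$ and $\nabla P\in L^p(\Omega_T)$ for all $T<T^*$. A global solution \emph{converges exponentially} if, for some constants $d_\infty\in\mathbb S^2$, $\theta_\infty\ge0$ and $C,c>0$,
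\[
\|u(t)\|_\infty+\|d(t)-d_\infty\|_{W^{1,\infty}}+\|\theta(t)-\theta_\infty\|_\infty\le Ce^{-ct}.
\]
\end{definition}

Since $\theta\ge\min\theta_0$, the condition $\theta_0\ge0$ only fixes the origin of the temperature scale. The local theory is a variant of the one in \cite{BX}.

\begin{theorem}\label{local}
For admissible data, \eqref{sys}--\eqref{ibc} has a unique strong solution on a maximal interval $[0,T^*)$, $T^*>0$.
\end{theorem}

Our main result concerns planar flows of arbitrary size. Let $E_*=8\pi$ in the Dirichlet case and $E_*=4\pi$ in the Neumann case.

\begin{theorem}\label{plane}
Let $N=2$, assume \eqref{H}, and take any admissible data. If $T^*<\infty$, then
\begin{equation}\label{conc}
\limsup_{t\uparrow T^*}\ \sup_{x\in\overline\Omega}\int_{\Omega\cap B(x,r)}|\nabla d(t)|^2\ge E_*\qquad\text{for every }r>0 .
\end{equation}
Moreover, $T^*=\infty$ if
\[
d_0\cdot\ee\ge0\ \text{ in }\Omega,\qquad\text{or}\qquad \|u_0\|_2^2+\|\nabla d_0\|_2^2\le E_* .
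\]
If $d_0\cdot\ee>0$ in $\overline\Omega$, the solution converges exponentially.
\end{theorem}

It is deduced from a criterion that holds in both dimensions.

\begin{theorem}\label{serrin}
Let $N<m<\infty$ and $\frac2k+\frac Nm=1$. Assume either that \eqref{H} holds or that $\theta$ is bounded on $\Omega_{T^*}$. If $(u,\nabla d)\in L^k(0,T^*;L^m)$, then $T^*=\infty$ and the solution converges exponentially.
\end{theorem}

The last result removes the smallness of the temperature from the theorem of \cite{BX}. Here $A$ is the Stokes operator and $\Delta_{\mathcal B}$ is the Dirichlet or Neumann Laplacian.

\begin{theorem}\label{small}
The solution is global and converges exponentially in each of the following cases.
\begin{enumerate}[i)]
\item $N=2,3$, $I_0+\|\theta_0\|_\infty\le M$ with $M$ arbitrary, and
\[
\|u_0\|_2+\|\nabla d_0\|_2\le\delta=\delta(\Omega,p,\mu,M).
\]
\item $N=3$, $\mu$ has a limit at infinity, $\theta_0$ is arbitrary, and
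\[
\|A^{1/4}u_0\|_2+\|(-\Delta_{\mathcal B})^{3/4}(d_0-\ee)\|_2\le\delta=\delta(\Omega,p,\mu).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item For $d_0\equiv\ee$, Theorem \ref{plane} gives global strong solutions of the planar Navier--Stokes--Fourier system for all admissible $(u_0,\theta_0)$.
\item Theorem \ref{small} i) needs only \eqref{mu}. In ii) the small quantity is the scaling critical $H^{1/2}$ norm of $(u_0,\nabla d_0)$, and the threshold does not depend on $\theta_0$.
\item Our data spaces differ from those of \cite{BX}, but the solutions constructed there are admissible, for a suitable $p$, at almost every positive time.
\item Condition \eqref{H} is generic. Indeed, the laws with $\osc_{[a,na]}\mu<1/n$ for some $a>n$ form an open dense subset of the class \eqref{mu} in the $C^1_{loc}$ topology. We have not been able to remove \eqref{H} from Theorem \ref{plane}, and a law such as $2+\sin\theta$ is not covered. For such laws the proof shows that the only additional way to lose regularity is $\sup\theta=\infty$.
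\end{enumerate}
\end{remark}

The proof rests on the sign of the heat source. Since $\theta$ is a supersolution, the caloric averages of $e^{-\theta}$ and $e^{-2\theta}$ below any point are monotone and bounded. If $\mu$ has a limit at infinity, this forces $\mu(\theta)$ to be almost constant in the mean at all but a bounded number of dyadic scales, and a Campanato iteration can afford that many bad scales. Under \eqref{H} we first show that $\theta$ cannot cross a long interval on which $\mu$ is almost constant.

Several tools come from earlier work. Weak oscillation bounds on the temperature have been used for the thermistor problem \cite{LY}, where the second equation is scalar. Sums over dyadic tails were used by Tolksdorf \cite{T1} for Stokes operators with rough coefficients on $\mathbb R^N$, and our pressure bound is a local form of those studied in \cite{T2}. The conditions on $d_0$ in Theorem \ref{plane} come from \cite{LLW,LLZ}.

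Section 2 contains the linear estimates. Theorem \ref{local} is proved in Section 3, and Theorems \ref{plane}--\ref{small} in Section 4. The Stokes estimates are proved in the appendix.

\section{The linear estimates}
Fix $k,m$ as in Theorem \ref{serrin}, and note that $k,m>2$. We write $L^a_TL^b=L^a(0,T;L^b(\Omega))$. Unless stated otherwise, $C$ and the constants in $\lesssim$ depend only on $\Omega,\underline\mu,\bar\mu$ and the exponents. In particular they do not depend on $T$.

Choose $R_0\le1$ so that, for $x_0\in\overline\Omega$ and $r\le R_0$, the set $B_r=\Omega\cap B(x_0,r)$ is star-shaped with respect to a ball of radius $r/8$. The Poincar\'e, Sobolev and Morrey inequalities and Bogovski\u\i's estimate for the divergence equation then hold on $B_r$ with scale invariant constants \cite{Ga}. Given $z_0=(x_0,t_0)\in\overline\Omega\times(0,T]$, set $r_j=2^{-j}R_0$ and
\[
Q(r)=B_r\times((t_0-r^2)_+,t_0),\qquad Q_0=\Omega_{t_0},\qquad Q_j=Q(r_j)\quad(j\ge1),
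\]
\[
[f]_j=r_j^{-N/2}\|f\|_{L^2(Q_j)},\qquad \{f\}_j=\sum_{i=0}^j2^{-(j-i)/6}[f]_i .
\]
We use the Morrey and Campanato norms
\[
\|f\|_{\Mm^\alpha}=\sup_{z_0,\,j\ge0}r_j^{-\alpha}[f]_j,\qquad
\|g\|_{\Cc^\alpha}=\|g\|_2+\sup_{x_0,\,j\ge0}r_j^{-\frac N2-\alpha}\inf_{c}\|g-c\|_{L^2(B_{r_j})}.
\]
Thus $\Cc^0=BMO(\Omega)$ and $\Cc^\alpha=C^\alpha(\overline\Omega)$ for $0<\alpha<1$. The norm of $\Mm^\alpha$ dominates that of $L^2(\Omega_T)$. H\"older's inequality gives
\begin{equation}\label{hold}
[f]_j\lesssim r_j^{1-\frac2a-\frac Nb}\|f\|_{L^a_TL^b}\qquad(a,b\ge2,\ j\ge1).
\end{equation}

We freely use the $L^a$--$L^b$ smoothing estimates of the heat and Stokes semigroups, and their maximal $L^a_TL^b$ regularity for $1<a,b<\infty$ \cite{GS,Lu,PS}. The latter is uniform in $T$, modulo spatial constants in the Neumann case.

\subsection{Parabolic equation with drift}
In this subsection $b\in C(\overline{\Omega_T})$ is divergence free, vanishes on $\partial\Omega$, and satisfies $\|b\|_{L^k_TL^m}\le1$. Let $U(t,s)$ be the propagator of $\partial_t+b\cdot\nabla-\Delta$ with the Neumann condition. Its kernel $\Gamma(x,t;y,s)$ is nonnegative and has integral one in $x$ and in $y$.

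\begin{lemma}\label{drift}
With $\tau=\min\{t-s,1\}$,
\begin{equation}\label{gauss}
\Gamma(x,t;y,s)\lesssim\tau^{-N/2}e^{-|x-y|/\sqrt\tau}.
\end{equation}
If $s<t\le t_0\le s+1$, $\|f\|_\infty\le1$ and $\beta=\|b\|_{L^k(s,t_0;L^m)}$, then
\begin{gather}
\|U(t,s)f-e^{(t-s)\Delta}f\|_\infty\lesssim\beta,\label{pert}\\
|U(t,s)f(x)-U(t_0,s)f(x_0)|\lesssim\beta+\frac{|x-x_0|+\sqrt{t_0-t}}{\sqrt{t_0-s}}.\label{osc}
\end{gather}
Finally, for $l\ge0$,
\begin{equation}\label{pot}
\int_{(t_0-r_l^2)_+}^{t_0}\big(U(t_0,s)|f(s)|^2\big)(x_0)\,ds\lesssim\sum_{j\ge0}\min\{1,2^{j-l}\}[f]_j^2,
\end{equation}
and for $l=0$ the integral may be taken over $(0,t_0)$.
\end{lemma}

\begin{proof}
For \eqref{gauss} we use Davies' method as in \cite{FaS}. It suffices to treat $t-s\le1$. Let $\lambda=(t-s)^{-1/2}$ and $|\nabla\psi|\le\lambda$. For a solution $f\ge0$ put $g=e^\psi f$ and $h=g^{n/2}$, $n\ge2$. Integration by parts gives
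\[
\tfrac d{dt}\|h\|_2^2+\|\nabla h\|_2^2\le Cn^2\lambda^2\|h\|_2^2+n\lambda\int_\Omega|b|h^2 .
\]
The last term is at most $Cn\lambda\|b\|_m\|h\|_2^{2-N/m}\|h\|_{H^1}^{N/m}$. Since $\frac12+\frac1k+\frac N{2m}=1$, Young's inequality yields
\[
\tfrac d{dt}\|h\|_2^2+\tfrac12\|h\|_{H^1}^2\le C\big(n^2\lambda^2+\|b\|_m^k\big)\|h\|_2^2 .
\]
Use this for $n$ and $2n$, together with Nash's inequality $\|h\|_2^{2+4/N}\lesssim\|h\|_{H^1}^2\|h\|_1^{4/N}$. With $\tau_n=3(t-s)/n^2$ we get
\[
\|g(\sigma+\tau_n)\|_{2n}\le(C\tau_n^{-N/2})^{\frac1{2n}}\|g(\sigma)\|_n .
\]
Iteration over $n=2,4,8,\dots$ gives $\|g(t)\|_\infty\lesssim(t-s)^{-N/4}\|g(s)\|_2$. The adjoint equation has the same form. Composing the two bounds on the two halves of $(s,t)$ gives $\Gamma\lesssim(t-s)^{-N/2}e^{\psi(y)-\psi(x)}$, and we take $\psi=\lambda|\cdot-y|$.

By Duhamel's formula and \eqref{gauss}, the left side of \eqref{pert} is at most
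\[
\int_s^t\|U(t,\sigma)(b\cdot\nabla e^{(\sigma-s)\Delta}f)\|_\infty\,d\sigma
\lesssim\int_s^t(t-\sigma)^{-\frac N{2m}}(\sigma-s)^{-\frac12}\|b(\sigma)\|_m\,d\sigma\lesssim\beta .
\]
Then \eqref{osc} follows from $\sqrt\sigma\|\nabla e^{\sigma\Delta}f\|_\infty+\sigma\|\partial_\sigma e^{\sigma\Delta}f\|_\infty\lesssim1$. Lastly, for $(y,s)\in Q_j\setminus Q_{j+1}$, \eqref{gauss} gives $\Gamma(z_0;y,s)\lesssim r_j^{-N}\min\{1,\sqrt{t_0-s}/r_j\}$. This proves \eqref{pot}.
\end{proof}

We call $\theta\in W^{2,1}_p$ a \emph{supersolution} if
\[
\theta\ge0,\qquad\partial_t\theta+b\cdot\nabla\theta-\Delta\theta\ge0,\qquad\partial_\nn\theta|_{\partial\Omega}=0 .
\]

\begin{lemma}\label{scales}
For each $\omega>0$ there are $\beta_0>0$ and $J<\infty$, depending only on $\omega,\Omega,m$, with the following property. Let $\|b\|_{L^k_TL^m}\le\beta_0$, let $\theta$ be a supersolution, and fix $z_0$. Then for all but at most $J$ indices $j\ge1$,
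\begin{equation}\label{good}
\min_{0\le c\le1}\ r_j^{-N-2}\int_{Q_j}|e^{-\theta}-c|^2\le\omega .
\end{equation}
\end{lemma}

\begin{proof}
Put $\eta=e^{-\theta}$ and $\langle f\rangle_s=U(t_0,s)f(x_0)$. Both $\eta$ and $\eta^2$ are subsolutions. Hence
\[
\eta_1(s)=\langle\eta(s)\rangle_s,\qquad\eta_2(s)=\langle\eta(s)^2\rangle_s
\]
are nonincreasing in $s$, with values in $[0,1]$.

Let $\kappa,\lambda\in(0,1)$. Suppose $s<s'<t_0\le s+1$ and $t_0-s'\le\lambda^2(t_0-s)$. By \eqref{osc},
\[
\eta(x,s')\le U(s',s)\eta(s)(x)\le\eta_1(s)+C\Big(\beta_0+\lambda+\frac{|x-x_0|}{\sqrt{t_0-s}}\Big).
\]
We have $\eta^2\le\eta_1^2+2(\eta-\eta_1)_+$, and $\langle|\cdot-x_0|\rangle_{s'}\lesssim\sqrt{t_0-s'}$ by \eqref{gauss}. Therefore
\begin{equation}\label{var}
\eta_2(s')\le\eta_1(s)^2+C(\beta_0+\lambda).
\end{equation}

Let $r_j^2\le t_0$. Put $s'=t_0-\kappa\lambda^2r_j^2$ and $c=\eta_1(t_0-r_j^2)$, and let $\omega_j$ be the decrease of $\eta_1+\eta_2$ over $[t_0-r_j^2,s']$. These intervals have bounded overlap, so $\sum_j\omega_j\le C_{\kappa,\lambda}$. If $\kappa r_j^2\le t_0-s\le r_j^2$, then \eqref{var} gives
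\[
\langle|\eta(s)-c|^2\rangle_s=\eta_2(s)-\eta_1(s)^2+(\eta_1(s)-c)^2\le\omega_j+C(\beta_0+\lambda).
\]
By \eqref{pert} the same bound holds with $e^{(t_0-s)\Delta}$ in place of $U(t_0,s)$. For these $s$, the Gaussian lower bound \cite{CK} shows that the Neumann heat kernel with pole $x_0$ is at least $c_\kappa r_j^{-N}$ on $B_{r_j}$. Integrating in $s$, and using $|\eta-c|\le1$ for the remaining times, we obtain
\[
r_j^{-N-2}\int_{Q_j}|\eta-c|^2\le C\kappa+C_\kappa(\omega_j+\beta_0+\lambda).
\]
Choose $\kappa$ small, and then $\lambda$ and $\beta_0$. Then \eqref{good} can fail only if $\omega_j\ge\omega/(2C_\kappa)$, which happens a bounded number of times.

If $t_0\le\kappa r_j^2$, the left side of \eqref{good} is at most $C\kappa$. The number of $j$ with $\kappa r_j^2<t_0<r_j^2$ is bounded in terms of $\kappa$.
\end{proof}

\subsection{Stokes equation with variable viscosity}
For continuous coefficients we use the following known result \cite{So,BP}.

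\begin{theorem}\label{maxreg}
Let $a\in C(\overline\Omega\times[0,T_0])$ be positive, $T\le T_0$, $f\in L^p(\Omega_T)$, and let $u_0$ be admissible. Then
\[
\partial_tu-a\Delta u+\nabla P=f,\quad\divv u=0,\quad u|_{\partial\Omega}=0,\quad u(0)=u_0
\]
has a unique solution, and
\[
\|u\|_{W^{2,1}_p}+\|\nabla P\|_{L^p(\Omega_T)}\le C(a,T_0)\big(\|f\|_{L^p(\Omega_T)}+\|u_0\|_{W^{2-2/p,p}}\big).
\]
\end{theorem}

Now let $\nu(x,t)\in[\underline\mu,\bar\mu]$ be measurable, and let $G\in L^2(\Omega_T)$ be a symmetric tensor. Let $v$ be the weak solution of
\begin{equation}\label{stokes}
\partial_tv-\divv(\nu\D v)+\nabla\pi=\divv G,\quad\divv v=0,\quad v|_{\partial\Omega}=0,\quad v(0)=0 .
\end{equation}
With $\|v\|_{V_t}=\|v\|_{L^\infty_tL^2}+\|v\|_{L^2(0,t;H^1)}$, the energy identity gives
\begin{equation}\label{en}
\|v\|_{V_t}\lesssim\|G\|_{L^2(\Omega_t)},\qquad(\inf\nu)\|\D v\|_{L^2(\Omega_t)}\le\|G\|_{L^2(\Omega_t)} .
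\end{equation}
The next two theorems are proved in the appendix.

\begin{theorem}\label{const}
If $\nu$ is constant, then for all $z_0$ and $j\ge0$,
\begin{equation}\label{tail}
[\nabla v]_j+r_j^{-N/2}\inf_c\|v(t_0)-c\|_{L^2(B_{r_j})}\lesssim\{G\}_j .
\end{equation}
Consequently, for $0\le\alpha<\frac16$,
\begin{equation}\label{morrey}
\|\nabla v\|_{\Mm^\alpha}+\sup_{t\le T}\|v(t)\|_{\Cc^\alpha}\le C\|G\|_{\Mm^\alpha}.
\end{equation}
\end{theorem}

\begin{theorem}\label{key}
Let $\mu:[0,\infty)\to[\underline\mu,\bar\mu]$ be continuous with a limit at infinity, and let $0\le\alpha<\frac16$. There are $\beta_0,C>0$, depending only on $\Omega,m,\alpha,\mu$, such that \eqref{morrey} holds for $\nu=\mu(\theta)$ whenever $\theta$ is a supersolution with $\|b\|_{L^k_TL^m}\le\beta_0$.
\end{theorem}

\begin{remark}
The Stokes estimate of \cite{BX} depends on $\|\nabla\theta\|_{L^\infty_TL^q}$, $q>N$, and on a H\"older norm of $\theta$ in time. No norm of $\theta$ enters Theorem \ref{key}.
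\end{remark}

\section{Existence for a short time}
We first collect the interpolation inequalities used below.

\begin{lemma}
The following inequalities hold:
\begin{align}
\|f\|_{b}&\lesssim\|f\|_a^{a/b}\|f\|_{\Cc^0}^{1-a/b},&&2\le a\le b<\infty,\label{i1}\\
\|f\|_{2q}^2&\lesssim\|f\|_m\|f\|_{\Cc^\alpha},&&\tfrac Nq=\tfrac Nm-\alpha,\quad0\le\alpha<\tfrac Nm,\label{i2}\\
\|fg\|_{L^2(\Omega_T)}&\lesssim\|f\|_{L^k_TL^m}\|g\|_{V_T},\label{i3}\\
\|\nabla f\|_{2p}&\lesssim\|f\|_{W^{2,p}}^{\sigma}\|f\|_{C^\gamma(\overline\Omega)}^{1-\sigma},&&\sigma=\tfrac{1-\gamma}{2-\gamma},\quad0\le\gamma<1.\label{i4}
\end{align}
\end{lemma}

\begin{proof}
Inequality \eqref{i1} is the usual consequence of the John--Nirenberg inequality (compare \cite{KT}), and it contains \eqref{i2} for $\alpha=0$. For $\alpha>0$, combine $\|f\|_{2q}^{2q}\le\|f\|_m^m\|f\|_\infty^{2q-m}$ with $\|f\|_\infty^{\alpha+N/m}\lesssim\|f\|_m^\alpha\|f\|_{\Cc^\alpha}^{N/m}$. For \eqref{i3}, use $\|g\|_{2m/(m-2)}\lesssim\|g\|_2^{1-N/m}\|g\|_{H^1}^{N/m}$. Finally, Nirenberg's inequality \cite{Ni} bounds $\|\nabla f\|_{p/\sigma}$ by the right side of \eqref{i4}, and $p/\sigma\ge2p$.
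\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Here constants may depend on $\mu$ and the data, and $o(1)$ refers to $T\to0$. Extend $\mu$ to a positive $C^1$ function on $\mathbb R$.

\textbf{Step 1: Existence.} Let $Y$ be the space of triples with $u,\theta\in C(\overline{\Omega_T})\cap L^{2p}(0,T;W^{1,2p})$ and $d\in C([0,T];C^1(\overline\Omega))$. Since $2p>N+2$, the space of strong solutions embeds compactly in $Y$. For functions vanishing at $t=0$ the embedding constant is independent of $T\le1$. Let $\mathcal K\subset Y$ be the closed convex set given by
\[
\|(u,d,\nabla d,\theta)\|_{L^\infty(\Omega_T)}\le1+\|(u_0,d_0,\nabla d_0,\theta_0)\|_\infty,\qquad\|(\nabla u,\nabla\theta)\|_{L^{2p}(\Omega_T)}\le\rho .
\]
For $(\tilde u,\tilde d,\tilde\theta)\in\mathcal K$ solve successively, with \eqref{ibc} and $\divv u=0$,
\begin{align*}
\partial_td-\Delta d&=-\tilde u\cdot\nabla\tilde d+|\nabla\tilde d|^2\tilde d,\\
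\partial_t\theta-\Delta\theta&=-\tilde u\cdot\nabla\tilde\theta+\tfrac12\mu(\tilde\theta)|\D\tilde u|^2+\big|\Delta d+|\nabla d|^2d\big|^2,\\
\partial_tu-\tfrac12\mu(\theta)\Delta u+\nabla P&=\mu'(\tilde\theta)\D\tilde u\,\nabla\tilde\theta-\tilde u\cdot\nabla\tilde u-\Delta d\cdot\nabla d .
\end{align*}
Let $(u_*,d_*,\theta_*)$ solve these problems with zero right sides and with $\mu(\theta_0)$ in place of $\mu(\theta)$.

The first right side is $o(1)$ in $L^{2p}(\Omega_T)$, so $\|d-d_*\|_{W^{2,1}_{2p}}+\|\Delta d\|_{L^{2p}(\Omega_T)}=o(1)$. The other two right sides are then at most $C\rho^2+o(1)$ in $L^p(\Omega_T)$. The same bound follows for $\|\theta-\theta_*\|_{W^{2,1}_p}$ and for $\sup|\mu(\theta)-\mu(\theta_0)|$. If $\rho$ and $T$ are small, Theorem \ref{maxreg} with $a=\frac12\mu(\theta_0)$ and absorption give it for $\|u-u_*\|_{W^{2,1}_p}$ as well.

Fixing $\rho$ small and then $T$ small, we obtain a compact map of $\mathcal K$ into itself. It is continuous by the same linear estimates, so Schauder's theorem gives a fixed point. The function $|d|^2-1$ solves a homogeneous linear parabolic problem with bounded coefficients, so it vanishes. The maximum principle gives $\theta\ge\min\theta_0$.

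\textbf{Step 2: Uniqueness.} Let $(\delta u,\delta d,\delta\theta)$ be the difference of two solutions with the same data. Put
\[
y=\|(\delta u,\delta d,\nabla\delta d,\delta\theta)\|_{V_T},\qquad g=1+\sum_{i=1,2}\big(|\nabla u_i|+|\nabla^2d_i|+|\nabla\theta_i|\big),
\]
and $w=|\delta u|+|\delta d|+|\nabla\delta d|+|\delta\theta|$. Test the three difference equations with $\delta u$, $\delta d-\Delta\delta d$ and $\delta\theta$. Since $u_i,\nabla d_i,\theta_i$ are bounded, all error terms are bounded by
\[
C\int_{\Omega_T}\Big(g^2w^2+gw\big(|\nabla\delta u|+|\nabla^2\delta d|+|\nabla\delta\theta|\big)\Big).
\]
By \eqref{i3} with $k=m=N+2$, we have $\|gw\|_{L^2(\Omega_T)}\lesssim\|g\|_{L^{N+2}(\Omega_T)}\,y=o(1)y$. Hence $y=0$ for small $T$. The values of a strong solution at each time are admissible, so both steps can be repeated. This gives the unique maximal solution.
\end{proof}

\section{Global existence}
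Put
\[
Z=(u,\nabla d),\qquad\Tt=\Delta d+|\nabla d|^2d,\qquad F=\tfrac12\mu(\theta)|\D u|^2+|\Tt|^2 .
\]
Since $|d|=1$, we have $|\Delta d|^2=|\Tt|^2+|\nabla d|^4$, and so $0\le F\lesssim|\nabla Z|^2$. The boundary conditions give $\|\nabla d\|_{H^1}\lesssim\|\Delta d\|_2$. Testing the first two equations with $u$ and $-\Tt$ gives
\begin{equation}\label{energy}
\frac12\frac d{dt}\|Z\|_2^2+\int_\Omega\big(\mu(\theta)|\D u|^2+|\Tt|^2\big)=0 .
\end{equation}
The temperature is a supersolution with $b=u$, and
\begin{equation}\label{duh}
\theta(t)=U(t,s)\theta(s)+\int_s^tU(t,\sigma)F(\sigma)\,d\sigma .
\end{equation}
After a change of pressure, the momentum equation has the form in \eqref{stokes} with $\nu=\mu(\theta)$ and
\[
G=-u\otimes u-(\partial_id\cdot\partial_jd)_{ij},\qquad|G|\lesssim|Z|^2 .
\]

\subsection{A priori estimates}
Fix $T<T^*$. Let $\alpha_*=\min\{\frac1{12},\frac N{2m},1-\frac{N+2}{2p}\}$, and for $\alpha\in\{0,\alpha_*\}$ define
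\[
X_\alpha(f)=\|\nabla f\|_{\Mm^\alpha}+\sup_{t\le T}\|f(t)\|_{\Cc^\alpha},\qquad\varepsilon=\|Z\|_{L^k_TL^m}.
\]
Let $u_L=e^{-tA}u_0$, $d_L=\ee+e^{t\Delta_{\mathcal B}}(d_0-\ee)$ and $Z_L=(u_L,\nabla d_L)$. Maximal regularity, Sobolev embedding and \eqref{hold} with $a=b=2p$ show that
\[
X_\alpha(Z)<\infty,\qquad X_\alpha(Z_L)\lesssim I_0 .
\]

By \eqref{i2} and \eqref{i3}, the norm of $|Z|^2$ in $L^k_TL^q\cap L^2(\Omega_T)$ is at most $C\varepsilon X_\alpha(Z)$, where $1-\frac2k-\frac Nq=\alpha$. The function $d-d_L$ solves the heat equation with zero data and a source bounded by $C|Z|^2$. We apply maximal regularity in these two spaces, then \eqref{hold} and the embedding $B^{1-2/k}_{q,k}\hookrightarrow\Cc^\alpha$ of the trace space for the gradient. This gives
\begin{equation}\label{nonlin}
\||Z|^2\|_{\Mm^\alpha}+X_\alpha\big(\nabla(d-d_L)\big)\lesssim\varepsilon X_\alpha(Z).
\end{equation}

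\begin{lemma}\label{apriori}
Suppose that $\mu$ has a limit at infinity. There are $\varepsilon_1,C>0$, depending only on $\Omega,p,m,\mu$, such that $\varepsilon\le\varepsilon_1$ implies
\begin{gather}
X_{\alpha_*}(Z)\le CI_0,\label{ap1}\\
\|Z(t)\|_{\Cc^0}\le C(1+t^{-1/2})(1+\|Z(0)\|_2),\qquad0<t\le T.\label{ap2}
\end{gather}
The same holds for any $\mu$ satisfying \eqref{mu} if $\theta\le M$ on $\Omega_T$, with $\varepsilon_1,C$ depending also on $M$.
\end{lemma}

\begin{proof}
The function $u-u_L$ solves \eqref{stokes} with $\nu=\mu(\theta)$ and tensor $G+(\mu(\theta)-2)\D u_L$. Theorem \ref{key} and \eqref{nonlin} give $X_\alpha(Z)\le CX_\alpha(Z_L)+C\varepsilon X_\alpha(Z)$. This proves \eqref{ap1}.

Since $\|Z\|_2$ is nonincreasing, a translation in time reduces \eqref{ap2} to the case $t=T\le1$. Let $\phi(s)=s/t$. We repeat the argument for $\phi u$ and $\phi(d-\ee)$, replacing $u_L$ and $d_L-\ee$ by
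\[
\hat u(s)=\frac1t\int_0^se^{-(s-\sigma)A}u\,d\sigma,\qquad\hat d(s)=\frac1t\int_0^se^{(s-\sigma)\Delta_{\mathcal B}}(d-\ee)\,d\sigma .
\]
The nonlinear terms are now bounded by $C\phi|Z|^2$. As \eqref{i2} is applied at fixed times, they contribute $C\varepsilon X_0(\phi Z)$. Hence $X_0(\phi Z)\le CX_0(\hat Z)$, where $\hat Z=(\hat u,\nabla\hat d)$. For $a\in\{2,m\}$ the smoothing estimates give
\[
\|\nabla\hat Z(s)\|_a\lesssim\frac1t\int_0^s\frac{\|Z(\sigma)\|_a}{(s-\sigma)^{1/2}}\,d\sigma,\qquad
\|\hat Z(s)\|_\infty\lesssim\frac1t\int_0^s\frac{\|Z(\sigma)\|_m}{(s-\sigma)^{N/(2m)}}\,d\sigma .
\]
With \eqref{hold} we obtain $X_0(\hat Z)\lesssim t^{-1/2}\varepsilon+\|Z(0)\|_2$, and \eqref{ap2} follows.

For the last assertion, apply Theorem \ref{key} to the function $\mu(\min\{\cdot,M\})$.
\end{proof}

The next lemma is the source of the temperature bound.

\begin{lemma}\label{barrier}
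There are $K>1$ and $\varepsilon_2>0$, depending only on $\Omega,p,m,\underline\mu,\bar\mu$, such that $\theta<Ka$ on $\overline{\Omega_T}$ whenever
\[
\varepsilon\le\varepsilon_2,\qquad a\ge1+I_0^2+\|\theta_0\|_\infty,\qquad\osc_{[a,Ka]}\mu\le\varepsilon_2 .
\]
\end{lemma}

\begin{proof}
Let $K=2^n$ and $\varepsilon_2\le2^{-n}$. The constants below do not depend on $n$ or $a$. If the claim fails, we may decrease $T$ so that $\theta\le Ka$ on $\Omega_T$ and $\theta(z_0)=Ka$ at a point $z_0$ with $t_0=T$.

\textbf{Step 1: A bound at each scale.} The function $\eta=e^{-\theta/a}$ satisfies
\[
\partial_t\eta+u\cdot\nabla\eta-\Delta\eta\le-\eta F/a .
\]
Consider a cylinder $Q_j$, $j\ge1$, with any vertex. Let $\zeta(x)$ be a cutoff equal to one on $B_{r_j}$ and vanishing outside the doubled ball. Multiply by $\eta\zeta^2$ and integrate over $\Omega$ and the time interval of $Q_j$. Since $0<\eta\le1$,
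\[
\frac1a\iint\eta^2F\zeta^2\lesssim r_j^N+\iint\big(|\nabla\zeta|^2+|u||\nabla\zeta|\big)\lesssim r_j^N .
\]
Using \eqref{energy} for $j=0$, we conclude that $\|\ind_{\{\theta\le a\}}\D u\|_{\Mm^0}\lesssim\sqrt a$.

Now $u-u_L$ solves \eqref{stokes} with the constant viscosity $\nu=\mu(a)$ and the tensor
\[
H=G+(\mu(\theta)-\nu)\D u+(\nu-2)\D u_L .
\]
Where $\theta>a$ we have $|\mu(\theta)-\nu|\le\varepsilon_2$. Theorem \ref{const} and \eqref{nonlin} give $X_0(Z)\lesssim\sqrt a+\varepsilon_2X_0(Z)$. Thus, for small $\varepsilon_2$,
\begin{equation}\label{each}
X_0(Z)+\|H\|_{\Mm^0}\lesssim\sqrt a .
\end{equation}

\textbf{Step 2: Summation over the hot scales.} From now on the vertex is $z_0$. Let $\gamma=1\pm\gamma_0$, with $\gamma_0\in(0,1)$ so small that $k/\gamma,m/\gamma\ge2$. By \eqref{i1} and \eqref{each}, the norm of $|Z|^2$ in $L^{k/\gamma}_TL^{m/\gamma}$ is at most $Ca^{1-\gamma/2}$. Maximal regularity and \eqref{hold} give, for both signs,
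\[
[G]_j+[\nabla^2(d-d_L)]_j\lesssim\sqrt a\,(r_j\sqrt a)^{\mp\gamma_0},\qquad j\ge1 .
\]
Also $[\nabla Z_L]_j\lesssim r_j^{\alpha_*}\sqrt a$, and the terms with $j=0$ are controlled by \eqref{nonlin} and \eqref{each}. Hence
\[
\sum_{j\ge0}\big([G]_j^2+[\nabla^2d]_j^2+[\nabla u_L]_j^2\big)\lesssim a .
\]

Let $j_*\ge1$ be the least index such that $\theta>a$ on $\overline{Q_{j_*}}$. It exists by continuity. For $i\ge j_*$ we have
\[
[H]_i\lesssim[G]_i+[\nabla u_L]_i+\varepsilon_2[\nabla u]_i .
\]
By \eqref{each}, the indices $i<j_*$ contribute at most $C2^{-(j-j_*)/6}\sqrt a$ to $\{H\}_j$ when $j\ge j_*$. So \eqref{tail} and Young's inequality for sequences give
\[
\sum_{j\ge j_*}[\nabla u]_j^2\lesssim a+\varepsilon_2^2\sum_{j\ge j_*}[\nabla u]_j^2 .
\]
The sum is finite because $X_{\alpha_*}(Z)<\infty$. For small $\varepsilon_2$ it follows that
\begin{equation}\label{hot}
\sum_{j\ge j_*}[\nabla Z]_j^2\lesssim a .
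\end{equation}

\textbf{Step 3: The value at $z_0$.} Let $l=\max\{0,j_*-1-n\}$. Put $s=0$ if $l=0$, and $s=(t_0-r_l^2)_+$ otherwise. By \eqref{duh}, \eqref{pot}, \eqref{each} and \eqref{hot},
\[
\theta(z_0)\le U(t_0,s)\theta(s)(x_0)+C(n+1)a .
\]
If $s=0$, the first term is at most $a$. If $s>0$, then $r_{j_*-1}=2^{-n}r_l$, and there is $(x_1,t_1)\in\overline{Q_{j_*-1}}$ with $\theta(x_1,t_1)\le a$. Since $F\ge0$, we have $U(t_1,s)\theta(s)(x_1)\le a$. Then \eqref{osc} gives
\[
U(t_0,s)\theta(s)(x_0)\le a+C(\varepsilon_2+2^{-n})Ka\le Ca .
\]
In both cases $2^na\le C(n+1)a$. This is false once $n$ is fixed large enough.
\end{proof}

\subsection{The continuation criterion}
\begin{proof}[Proof of Theorem \ref{serrin}]
In this proof constants may depend on the solution. The norm of $Z$ in $L^k(t,T^*;L^m)$ tends to zero as $t\uparrow T^*$, and we may restart the solution at any $t<T^*$.

\textbf{Step 1: H\"older bounds.} Under \eqref{H}, restart so that $\varepsilon\le\varepsilon_2$ for all $T<T^*$, and use \eqref{H} to choose $a$ as in Lemma \ref{barrier}. Thus $\theta$ is bounded under either hypothesis. Restart again so that $\varepsilon\le\varepsilon_1$. Lemma \ref{apriori} gives $X_{\alpha_*}(Z)\le C$ for all $T<T^*$. In particular $Z$ is bounded.

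Let $z=(x,t)$ and $z_0$ be at a small parabolic distance $\varrho$, with $t_0\ge t\ge t_1$ for a fixed $t_1>0$. Choose $r_l$ comparable to $\sqrt\varrho$ and use \eqref{duh} with $s=t_0-r_l^2$. By \eqref{osc} and \eqref{pot},
\[
|\theta(z)-\theta(z_0)|\le C\big(r_l^{2/k}+\varrho/r_l+r_l^{2\alpha_*}\big).
\]
After restarting at $t_1$, the temperature is therefore uniformly H\"older continuous on $\overline\Omega\times[0,T^*)$.

\textbf{Step 2: Continuation.} Suppose $T^*<\infty$. Since $Z$ is bounded, $d\in W^{2,1}_{2p}$ up to time $T^*$. Let $\mathcal U$ and $\Theta$ be one plus the $W^{2,1}_p$ norms of $u$ and $\theta$ on $\Omega_T$. By \eqref{i4} and Step 1, there is $\sigma<\frac12$ with
\[
\|\nabla u\|_{L^{2p}(\Omega_T)}\le C\mathcal U^{1/2},\qquad\|\nabla\theta\|_{L^{2p}(\Omega_T)}\le C\Theta^\sigma .
\]
The temperature equation gives $\Theta\le C(\Theta^\sigma+\mathcal U)$, so $\Theta\le C\mathcal U$. The coefficient $\frac12\mu(\theta)$ extends continuously to $\overline\Omega\times[0,T^*]$. Theorem \ref{maxreg} then gives
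\[
\mathcal U\le C\Theta^\sigma\mathcal U^{1/2}\le C\mathcal U^{\sigma+1/2}.
\]
So $\mathcal U$ and $\Theta$ stay bounded as $T\uparrow T^*$. The solution has an admissible trace at $T^*$ and can be continued, a contradiction.

\textbf{Step 3: Convergence.} The function $\|Z\|_2$ is nonincreasing and belongs to $L^k(0,\infty)$, so it tends to zero. By the H\"older bound, $\|Z\|_\infty\to0$. For large $t$ we then have $\|\nabla d\|_4^4\le\frac12\|\Delta d\|_2^2$, and hence $\|\Delta d\|_2^2\le2\|\Tt\|_2^2$. By \eqref{energy}, $\|Z(t)\|_2$ and $\int_t^\infty\|F\|_1$ decay exponentially. By interpolation so does $\|Z(t)\|_\infty$.

The means of $d$ and $\theta$ converge exponentially, because $\frac d{dt}\int d=\int|\nabla d|^2d$ and $\frac d{dt}\int\theta=\int F$. Finally use \eqref{duh} with $s=t/2$. The first term is exponentially close to its mean in $L^2$, by the energy and Poincar\'e inequalities. The second is exponentially small in $L^1$. Interpolation with the H\"older bound for $\theta$ completes the proof.
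\end{proof}

\subsection{Large data in the plane}
We need a coercivity estimate of the kind used in \cite{LLW,LLZ}.

\begin{lemma}\label{rigid}
Let $N=2$, $E,r>0$ and $E_1<E_*$. Suppose $d\in H^2(\Omega;\mathbb S^2)$ satisfies $\mathcal Bd=0$ on $\partial\Omega$, $\|\nabla d\|_2^2\le E$, and
\[
d\cdot\ee\ge0\qquad\text{or}\qquad\sup_{x\in\overline\Omega}\int_{\Omega\cap B(x,r)}|\nabla d|^2\le E_1 .
\]
Then $\|\nabla d\|_4^4\le C(1+\|\Tt\|_2^2)$ with $C=C(\Omega,E,E_1,r)$.
\end{lemma}

\begin{proof}
Otherwise there are such maps with $\|\nabla d_n\|_4^4\ge n(1+\|\Tt_n\|_2^2)$. Dilate $\Omega$ by the factor $\|\nabla d_n\|_4^2\to\infty$. The rescaled maps satisfy
\[
\|\nabla d_n\|_4=1,\qquad\|\Tt_n\|_2\to0,\qquad\|\nabla d_n\|_{H^1}\le C .
\]
The local Ladyzhenskaya inequality \cite{St},
\[
\|\nabla d_n\|_4^4\lesssim\|\nabla d_n\|_{H^1}^2\sup_x\|\nabla d_n\|_{L^2(B(x,1))}^2,
\]
provides unit balls on which the energy is bounded below. Center the maps at these balls. A subsequence converges, weakly in $H^2_{loc}$ and strongly in $W^{1,4}_{loc}$, to a nonconstant harmonic map of finite energy. It is defined on the plane, or on a half-plane where it satisfies the boundary condition. It is smooth by elliptic regularity. Either it takes values in a closed hemisphere, or its Dirichlet integral is at most $E_1$.

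The half-plane with the Dirichlet condition cannot occur, by Lemaire's argument \cite{Le}. Indeed, the Hopf differential is holomorphic, integrable and real on the boundary, so it vanishes by reflection. The normal derivative then vanishes on the boundary. The even extension is harmonic and constant on a line, and hence constant by the classification recalled next.

In the Neumann case we reflect evenly, which doubles the energy. In all remaining cases we obtain a nonconstant harmonic map $\mathbb R^2\to\mathbb S^2$ of finite energy that lies in a hemisphere or has Dirichlet integral below $8\pi$. But every harmonic map of finite energy from $\mathbb R^2$ to $\mathbb S^2$ is a rational function of $z$ or $\bar z$ \cite{SU,Le}. A nonconstant one has dense image and Dirichlet integral at least $8\pi$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
We use Theorem \ref{serrin} with $k=m=4$. By \eqref{energy} and Ladyzhenskaya's inequality, $u\in L^4(\Omega_{T^*})$ and $\Tt\in L^2(\Omega_{T^*})$. Thus $T^*<\infty$ is impossible if Lemma \ref{rigid} applies to $d(t)$, with fixed parameters, for all $t$ near $T^*$. This proves \eqref{conc}.

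The function $h=d\cdot\ee$ solves $\partial_th+u\cdot\nabla h-\Delta h=|\nabla d|^2h$, with $h=1$ or $\partial_\nn h=0$ on $\partial\Omega$. If $h(0)\ge0$, then $h\ge\min h(0)\ge0$. So Lemma \ref{rigid} applies and $T^*=\infty$.

Let $\|Z(0)\|_2^2\le E_*$. If $\|Z(t)\|_2^2<E_*$ at some time, then \eqref{conc} is impossible. Otherwise \eqref{energy} gives $u=0$ and $\Tt=0$. Then $d=d_0$, and Theorem \ref{serrin} again excludes $T^*<\infty$.

Finally let $h\ge c>0$. In the Dirichlet case too, $\partial_\nn h=d\cdot\partial_\nn d=0$ on $\partial\Omega$. Hence
\[
c\|\nabla d\|_2^2\le\int_\Omega|\nabla d|^2h=\int_\Omega\Tt\cdot\ee\lesssim\|\Tt\|_2 .
\]
With \eqref{energy} this gives $\|Z(t)\|_2\to0$. Since
\[
\|\nabla d\|_4^4\lesssim\|\nabla d\|_2^2\big(\|\Tt\|_2^2+\|\nabla d\|_4^4\big),
\]
we have $\|\nabla d\|_4^4\le\|\Tt\|_2^2$ for large $t$. So $Z\in L^4(\Omega\times(0,\infty))$, and Theorem \ref{serrin} gives the convergence.
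\end{proof}

\subsection{Small motion with large temperature}
\begin{proof}[Proof of Theorem \ref{small}]
The energy estimates for $u-u_L$ and $\nabla(d-d_L)$ give, for $t\le T$,
\[
\|Z-Z_L\|_{V_t}\lesssim\|\nabla u_L\|_{L^2(\Omega_t)}+\||Z|^2\|_{L^2(\Omega_t)} .
\]
We apply \eqref{i3} to the last term, either directly or after using $|Z|^2\le|Z_L|^2+2|Z||Z-Z_L|$. Decreasing $\varepsilon_1$ if necessary, we find that $\varepsilon\le\varepsilon_1$ implies
\begin{equation}\label{two}
\|Z\|_{V_T}\lesssim\|Z(0)\|_2,\qquad\int_0^t\|\nabla Z\|_2^2\lesssim\int_0^t\big(\|\nabla Z_L\|_2^2+\|Z_L\|_4^4\big).
\end{equation}

i) Take $k=m=N+2$, and let $\varepsilon_1$ correspond to the bound $M+1$ in Lemma \ref{apriori}. Suppose that $\varepsilon\le\varepsilon_1$ and $\theta\le M+1$ on $\Omega_T$, as is true for small $T$. By \eqref{ap1}, \eqref{two}, \eqref{duh} and \eqref{pot},
\[
\varepsilon^{N+2}\le\|Z\|_{L^\infty(\Omega_T)}^N\|Z\|_{L^2(\Omega_T)}^2\le C\delta^2,\qquad
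\theta\le M+C\sum_{j\ge0}\min\{r_j^{2\alpha_*},r_j^{-N}\delta^2\},
\]
with $C=C(\Omega,p,\mu,M)$. For small $\delta$ this gives $\varepsilon\le\varepsilon_1/2$ and $\theta\le M+\frac12$. By continuity these bounds hold for all $T<T^*$, and Theorem \ref{serrin} applies.

ii) Take $(k,m)=(3,9)$ and suppose $\varepsilon\le\varepsilon_1$ and $\delta\le1$. Sobolev embedding gives $\|Z_L\|_3\lesssim\delta$. Hence $\|Z_L\|_4^4\le\|Z_L\|_3^2\|Z_L\|_6^2\lesssim\|\nabla Z_L\|_2^2$. The second inequality in \eqref{two} holds for every $t\le T$, so it also holds with any nonnegative nonincreasing weight. By the spectral theorem,
\[
\int_0^T(1+t^{-1/2})\|\nabla Z\|_2^2\,dt\lesssim\int_0^\infty(1+t^{-1/2})\|\nabla Z_L\|_2^2\,dt\lesssim\delta^2 .
\]
Now \eqref{i1} and \eqref{ap2} give
\[
\varepsilon^3\lesssim\int_0^T\|Z\|_6^2\|Z\|_{\Cc^0}\,dt\le C(\Omega,p,\mu)\,\delta^2 .
\]
For small $\delta$ we get $\varepsilon\le\varepsilon_1/2$, and we conclude as in i).
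\end{proof}

\section{Appendix: Proofs of Theorems \ref{const} and \ref{key}}
Let $\mathbb P$ be the Helmholtz projection. We recall three facts about smooth bounded domains.
\begin{enumerate}[(a)]
\item $\|A^{1/5}\mathbb P\varphi\|_2\lesssim\|\varphi\|_{H^{2/5}}$. Indeed, $\mathbb P$ is bounded on $H^{2/5}$ and $D(A^{1/5})=H^{2/5}\cap L^2_\sigma$ \cite{FM}.
\item For constant $\nu$, the solution of \eqref{stokes} satisfies $\|\nabla v\|_{L^3(\Omega_T)}\lesssim\|G\|_{L^3(\Omega_T)}$. This is maximal regularity \cite{GS} combined with the identity $D(A^{1/2})=W^{1,s}_0\cap L^s_\sigma$ in $L^s_\sigma$, $1<s<\infty$ \cite{Gi}.
\item (Farwig--Sohr \cite{FS}.) Let $1<s<\infty$, $|\arg\lambda|\le\frac{3\pi}4$, $f\in L^s$, and let $g\in W^{1,s}$ have mean zero. The solution of $\lambda w-\Delta w+\nabla\pi=f$, $\divv w=g$, $w|_{\partial\Omega}=0$ satisfies
\[
\|(\lambda w,\nabla^2w,\nabla\pi)\|_s\lesssim\|(f,\nabla g)\|_s+|\lambda|\|g\|_{-1,s},
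\]
where $\|g\|_{-1,s}=\sup\{|\int g\varphi|:\varphi\in W^{1,s'}(\Omega),\ \|\nabla\varphi\|_{s'}\le1\}$.
\end{enumerate}
In this section $q=6N$, and $|\cdot|_{1/6,B}$ is the $C^{1/6}$ seminorm on $B$.

\subsection{Constant viscosity}
The pressure transmits a distant force instantly. The next lemma measures this effect up to the boundary.

\begin{lemma}\label{off}
Let $R\le R_0$, $\frac12\le\kappa<1$, $c>0$, $G\in L^2(\Omega)$ and $v=e^{-tA}\mathbb P\divv G$. Suppose that $G=0$ on $B_R$ or that $t\ge cR^2$. Then, with $\ell=\min\{\sqrt t,R\}$,
\[
\|\nabla v\|_{L^q(B_{\kappa R})}+\ell^{-2/3}|v|_{1/6,B_{\kappa R}}\le C_{\kappa,c}\,R^{\frac16-\frac N2}\,t^{-1}(\ell/R)^{2/5}\|G\|_2 .
\]
\end{lemma}

\begin{proof}
Let $\|G\|_2=1$. For $t\ge cR^2$ the claim follows from the global bound $\|\nabla v\|_q\lesssim t^{-1+\frac1{12}-\frac N4}$ and Morrey's inequality. So let $t\le R^2$ and $G=0$ on $B_R$. For $|\arg\lambda|\le\frac{3\pi}4$ and $\Lambda=|\lambda|R^2\ge1$, consider
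\[
\lambda w-\Delta w+\nabla\pi=\divv G,\quad\divv w=0,\quad w|_{\partial\Omega}=0,\quad\int_{B_R}\pi=0 .
\]
Put
\[
Y_s(\rho)=R|\lambda|\|w\|_{L^s(B_\rho)}+\|\nabla w\|_{L^s(B_\rho)}+\|\pi\|_{L^s(B_\rho)} .
\]
We use finitely many equally spaced radii between $\kappa R$ and $R$, and cutoffs $\chi$ between consecutive balls with $|\nabla^i\chi|\le C_\kappa R^{-i}$. The cutoffs need not vanish on $\partial\Omega$.

\textbf{Step 1: The estimate in $L^2$.} Since $\|A^{-1/2}\mathbb P\divv G\|_2\le1$, the spectral theorem gives $\|\nabla w\|_2\lesssim1$ and $\|A^{-1/5}w\|_2\lesssim|\lambda|^{-7/10}$. For $\varphi\in H^1_0(B_R)$, (a) implies
\[
|\lambda(w,\varphi)|\lesssim|\lambda|^{3/10}\|\varphi\|_{H^{2/5}}\lesssim\Lambda^{3/10}\|\nabla\varphi\|_2 .
\]
Testing the equation with Bogovski\u\i's solution of $\divv\varphi=\pi$, we get $\|\pi\|_{L^2(B_R)}\lesssim\Lambda^{3/10}$. Testing with $\chi^2w$ gives
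\[
|\lambda|\|\chi w\|_2^2\lesssim R^{-1}\big(\|\nabla w\|_2+\|\pi\|_{L^2(B_R)}\big)\|\chi w\|_2 .
\]
Hence $Y_2(\rho)\lesssim\Lambda^{3/10}$ for the first radius $\rho<R$.

\textbf{Step 2: Higher integrability.} The pair $(\chi w,\chi\pi)$ solves the problem in (c) with
\[
f=-2\nabla\chi\cdot\nabla w-w\Delta\chi+\pi\nabla\chi,\qquad g=w\cdot\nabla\chi .
\]
Let $2\le s\le\tilde s<\infty$ with $\frac1s-\frac1{\tilde s}\le\frac1N$. Since $g$ has mean zero and vanishes outside $B_R$, the Sobolev--Poincar\'e inequality gives
\begin{equation}\label{neg}
\|g\|_{-1,\tilde s}\lesssim R^{1+\frac N{\tilde s}-\frac Ns}\|g\|_s .
\end{equation}
If $\chi$ vanishes outside $B_\rho$, then (c) and \eqref{neg} with $\tilde s=s$ yield
\begin{equation}\label{w2}
\|(\lambda\chi w,\nabla^2(\chi w),\nabla(\chi\pi))\|_s\lesssim R^{-1}Y_s(\rho).
\end{equation}
By Sobolev's inequality, the $L^{\tilde s}$ norms of $R^{-1}w$, $\nabla w$ and $\pi$ on the next ball are at most $CR^{N/\tilde s-N/s}Y_s(\rho)$. Apply (c) again, now in $L^{\tilde s}$ and with the next cutoff, and use \eqref{neg}. We obtain $Y_{\tilde s}(\rho')\lesssim R^{N/\tilde s-N/s}Y_s(\rho)$ for a smaller radius $\rho'$.

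We use this for $(s,\tilde s)=(2,6)$ and $(6,q)$, and then \eqref{w2} with $s=q$. Interpolation gives
\[
|\lambda|^{1/2}\|w\|_{L^q(B_{\kappa R})}+\|\nabla w\|_{L^q(B_{\kappa R})}\lesssim R^{\frac16-\frac N2}\Lambda^{-1/5}.
\]

\textbf{Step 3: The semigroup.} Write $v=\frac1{2\pi i}\int e^{\lambda t}w\,d\lambda$, over the rays $\arg\lambda=\pm\frac{3\pi}4$ joined by an arc of radius $1/t\ge R^{-2}$. Then
\[
\ell^{-1}\|v\|_{L^q(B_{\kappa R})}+\|\nabla v\|_{L^q(B_{\kappa R})}\lesssim R^{\frac16-\frac N2}t^{-1}(t/R^2)^{1/5}.
\]
By Morrey's inequality at scale $\ell$, the left side controls $\ell^{-2/3}|v|_{1/6,B_{\kappa R}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{const}]
We have $v(t)=\int_0^te^{-\frac\nu2(t-s)A}\mathbb P\divv G(s)\,ds$. Suppose first that $G=0$ on $Q(R)$. If $t_0-\kappa^2R^2\le t\le t_0$ and $s<t$, then either $G(s)=0$ on $B_R$ or $t-s\ge(1-\kappa^2)R^2$. So Lemma \ref{off} applies to the integrand.

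The kernel $t^{-1}(\ell/R)^{2/5}$ has norm $CR^{-1/3}$ in $L^{6/5}(0,\infty)$. Its product with $\ell^{2/3}$ has norm $CR^{-1/3}$ in $L^2(0,\infty)$. Young's inequality gives
\begin{equation}\label{far}
\|\nabla v\|_{L^3_tL^q_x(Q(\kappa R))}+|v(t_0)|_{1/6,B_{\kappa R}}\le C_\kappa R^{-\frac16-\frac N2}\|G\|_{L^2(Q_0)} .
\end{equation}
For $r_j\le R/2$, H\"older's inequality then bounds the left side of \eqref{tail} by
\[
C(r_j/R)^{1/6}R^{-N/2}\|G\|_{L^2(Q_0)} .
\]

For general $G$ and $j\ge2$, write on $Q_0$
\[
G=\ind_{Q_{j-1}}G+\sum_{i\le j-2}\ind_{Q_i\setminus Q_{i+1}}G .
\]
Use \eqref{en} for the first term, and the bound just proved with $R=r_{i+1}$ for the others. This gives \eqref{tail}. For $j\le1$, \eqref{en} suffices. Finally, $\{G\}_j\lesssim r_j^\alpha\|G\|_{\Mm^\alpha}$ for $\alpha<\frac16$, which proves \eqref{morrey}.
\end{proof}

\subsection{Temperature-dependent viscosity}
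\begin{proof}[Proof of Theorem \ref{key}]
For a constant viscosity $c$, let $S_c$ be the map $G\mapsto\D v$ defined by \eqref{stokes}. Now let $v$ be the solution with $\nu=\mu(\theta)$, and put $f=\D v$. For every $c\in[\underline\mu,\bar\mu]$,
\begin{equation}\label{fix}
f=S_c\big(G+(\mu(\theta)-c)f\big).
\end{equation}
Fix $z_0$ and set $\Phi_j=\{f\}_j$ and $\Psi_j=\{G\}_j$.

\textbf{Step 1: A decomposition of $f$.} We localize the perturbation argument of Meyers \cite{Me}. Let $\varkappa=1-\underline\mu/\bar\mu<1$. We claim that for all $n,j\ge1$ one can write $f=f'+f''$ on $Q_{j+1}$, with
\begin{equation}\label{split}
[f']_{j+1}\lesssim\varkappa^n\Phi_j+\Psi_j,\qquad r_j^{1-\frac{N+2}3}\|f''\|_{L^3(Q_{j+1})}\le C_n(\Phi_j+\Psi_j).
\end{equation}
Put $S=S_{\bar\mu}$, $h=\mu(\theta)-\bar\mu$ and $O_l=Q((1-\frac l{2n})r_j)$ for $0\le l\le n$. Starting from $f_0'=f$ and $f_0''=0$, define
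\[
f'_{l+1}=S\big(\ind_{O_l}(G+hf'_l)\big),\qquad
f''_{l+1}=S(\ind_{O_l}hf_l'')+S\big(\ind_{Q_0\setminus O_l}(G+hf)\big).
\]
By \eqref{fix}, $f=f_l'+f_l''$ on $Q_0$ for each $l$. By \eqref{en},
\[
\|f'_{l+1}\|_{L^2(Q_j)}\le\varkappa\|f_l'\|_{L^2(Q_j)}+\bar\mu^{-1}\|G\|_{L^2(Q_j)} .
\]
For the first term of $f''_{l+1}$ we use (b). For the second we split $Q_0\setminus O_l$ into $Q_j\setminus O_l$ and the sets $Q_i\setminus Q_{i+1}$, $i<j$, and apply \eqref{far} and H\"older's inequality to each piece. This gives
\[
\|f''_{l+1}\|_{L^3(O_{l+1})}\le C\|f_l''\|_{L^3(O_l)}+C_nr_j^{\frac{N+2}3-1}(\Phi_j+\Psi_j).
\]
After $n$ steps we obtain \eqref{split}.

\textbf{Step 2: Good scales.} Let $\omega>0$. Call $j\ge1$ \emph{good} if there is $c\in[\underline\mu,\bar\mu]$ with
\begin{equation}\label{g2}
[(\mu(\theta)-c)f]_{j+1}\le\omega\Phi_j+(C+\omega)\Psi_j,
\end{equation}
where $C$ is the constant in the next display. By \eqref{split} and H\"older's inequality, the left side of \eqref{g2} is at most
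\[
C(\varkappa^n\Phi_j+\Psi_j)+C_n\Big(r_j^{-N-2}\int_{Q_j}|\mu(\theta)-c|^6\Big)^{1/6}(\Phi_j+\Psi_j).
\]
Fix $n$ with $C\varkappa^n\le\omega/2$. Since $\mu$ has a limit at infinity, $\mu(\theta)$ is a uniformly continuous function of $e^{-\theta}\in[0,1]$. So the integral is as small as we wish, for a suitable $c$, when the left side of \eqref{good} is small enough. Lemma \ref{scales} now provides $\beta_0$ and $J$, depending only on $\omega,\mu,\Omega,m$, such that at most $J$ indices are not good.

\textbf{Step 3: Iteration.} Let $j$ be good, let $L\ge1$ be an integer, and put $H=G+(\mu(\theta)-c)f$. We have $\{H\}_j\lesssim\Phi_j+\Psi_j$, and $[H]_i\le C_L[H]_{j+1}$ for $j<i\le j+L$. For $\omega\le1$ and these $i$, \eqref{fix}, \eqref{tail} and \eqref{g2} give
\[
[f]_i\le C2^{-(i-j)/6}\Phi_j+C_L(\omega\Phi_j+\Psi_j).
\]
Therefore
\[
\Phi_{j+L}\le\big(C(L+1)2^{-L/6}+C_L\omega\big)\Phi_j+C_L\Psi_j .
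\]
Since $\alpha<\frac16$, we can fix $L$ and then $\omega$ so that the bracket is at most $\frac122^{-\alpha L}$. For every $j$, good or not, we also have $\Phi_{j+1}\le(1+2^{N/2})\Phi_j$.

Put $y_i=r_{1+iL}^{-\alpha}\Phi_{1+iL}$. Then $y_0\lesssim\|G\|_{\Mm^\alpha}$ by \eqref{en}, and
\[
y_{i+1}\le\tfrac12y_i+C_L\|G\|_{\Mm^\alpha}
\]
with at most $J$ exceptions. At the exceptional indices, $y_{i+1}\le C_Ly_i$. Hence $\sup_iy_i\le C_{L,J}\|G\|_{\Mm^\alpha}$, uniformly in $z_0$. This shows that $\|f\|_{\Mm^\alpha}\le C\|G\|_{\Mm^\alpha}$, with $C$ depending only on $\Omega,m,\alpha,\mu$. Theorem \ref{const}, applied with viscosity $\bar\mu$ and tensor $G+hf$, now gives \eqref{morrey}.
\end{proof}

\end{document}
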